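\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sing}{\operatorname{sing\,supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Two-term flow decomposition and propagation of singularities\\ for heat equations with general memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
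For a memory kernel that is smooth in time and bounded in space, we split the flow of the heat equation with memory into two components, with no remainder. One is an analytic semigroup composed with an isomorphism. The other is smooth in time up to $t=0$ and has order $-4$ in space. For kernels of time alone, the expansion of Wang, Zhang and Zuazua is the high-frequency expansion of this splitting, and it converges exactly when the kernel is entire of exponential type. For every locally integrable kernel of time alone, we determine the number of space derivatives gained at each instant. Singularities persist along the whole time axis if and only if the support of the kernel contains the origin.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Let $\Omega\subset\R^n$ be a bounded domain of class $C^2$, and put $\R^+:=(0,\infty)$ and $H:=L^2(\Omega)$. We consider the equation
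\begin{equation}\label{eq}
\begin{cases}
\partial_ty(t,x)-\Delta y(t,x)+\displaystyle\int_0^tM(t-r,x)\,y(r,x)\,dr=0,&(t,x)\in\R^+\times\Omega,\\
y=0\ \text{ on }\R^+\times\partial\Omega,\qquad y(0,\cdot)=y_0.
\end{cases}
\end{equation}
The kernel $M$ is real and belongs to one of two classes:
\begin{itemize}
\item[$(\mathfrak C_1)$] $M\in C^\infty([0,\infty);L^\infty(\Omega))$;
\item[$(\mathfrak C_2)$] $M=M(t)$ is independent of $x$, and $M\in L^1_{loc}([0,\infty))$.
\end{itemize}
In either case, Picard iteration gives a unique mild solution $y\in C([0,\infty);H)$ for each $y_0\in H$. The flow is $\varPhi(t)y_0:=y(t)$. We write $A$ for the Laplacian with domain $H^2(\Omega)\cap H^1_0(\Omega)$.

It has long been known that memory limits the smoothing effect of the heat equation. Thom\'ee and Zhang \cite{TZ} showed that, for a memory operator of order $\beta\le2$ and data in $L^2$, the solution is in general only in $H^{4-\beta}$. Wang, Zhang and Zuazua \cite{WZZ} gave a much finer description for nonzero real analytic kernels $M=M(t)$. For each $N\ge2$, they wrote the flow as the sum of a heat-like part, a wave-like part and a remainder,
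\begin{equation}\label{three}
\varPhi(t)=\cP_N(t)+\cW_N(t)+\mathfrak R_N(t),
\end{equation}
and they proved that, for all $t_0>0$ and $x_0\in\Omega$,
\begin{equation}\label{law}
\varPhi(\cdot)y_0\text{ is }L^2\text{ near }(t_0,x_0)\iff A^{-2}y_0\text{ is }L^2\text{ near }x_0.
\end{equation}
They also noted that \eqref{three} needs only finitely many derivatives of $M$, whereas their proof of \eqref{law} uses analyticity. The decomposition was later applied to observability, for analytic kernels in \cite{WZZ2} and for $C^2$ kernels in \cite{MWZ}. Wang, Yu and Zhang \cite{WYZ} treated the delay equation, whose kernel is a Dirac mass. There the singularities return at the multiples of the delay, weaker by two derivatives each time.

The first three open problems in \cite[Section 6]{WZZ} are the following.
\begin{itemize}
\item[(Q1)] Do \eqref{law} and the non-triviality of the two components hold without analyticity?
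\item[(Q2)] Is there a meaningful decomposition with no remainder, for instance by infinite series?
\item[(Q3)] Does the theory extend to kernels that depend on $x$?
\end{itemize}
To our knowledge they have remained open. We answer (Q1) and (Q2). For (Q3), we prove the decomposition and find exactly where the gain of four derivatives in \eqref{law} is sharp.

\subsection{Main results}

The statements use the following notation.
\begin{itemize}
\item The eigenvalues and normalized eigenfunctions of $-A$ are $\eta_j$ and $e_j$, and $G:=(-A)^{-1}$. The space $\cH^s$ consists of the series $\sum a_je_j$ with $\sum\eta_j^sa_j^2<\infty$. We put $\cH^{-\infty}:=\bigcup_s\cH^s$ and $\cH^{+\infty}:=\bigcap_s\cH^s$. Under $(\mathfrak C_2)$ the flow acts on every $\cH^s$ (Lemma \ref{lem-series}).

\item Under $(\mathfrak C_2)$, let $M^{*j}$ be the $j$-th convolution power of $M$, with $M^{*0}=\delta$. Define
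\[
\kappa(t):=\min\{j\ge1:\ t\in\supp M^{*j}\},\qquad
\Sigma_M:=\overline{\textstyle\bigcup_{j\ge1}\supp M^{*j}},
\]
where $\min\emptyset:=\infty$.

\item For smooth $M=M(t)$, the objects of \cite{WZZ} are
\begin{gather}
K_M(t,s):=\sum_{j\ge1}\frac{(-s)^j}{j!}M^{*j}(t-s),\qquad
p_l(t):=-\partial_s^lK_M(t,s)\big|_{s=t},\label{def-p}\\
h_l(t):=\partial_s^lK_M(t,s)\big|_{s=0}=(-1)^l\sum_{j=1}^l\binom lj\,(M^{*j})^{(l-j)}(t),\label{def-h}\\
\cP_N(t):=e^{tA}\Big(\Id+\sum_{l<N}p_l(t)G^{l+1}\Big),\qquad
\cW_N(t):=\sum_{l<N}h_l(t)G^{l+1}.\notag
\end{gather}

\item We set $y[\phi]:=\int_0^\infty\phi(t)y(t)\,dt$. We write $y\in H^s_x(t_0,x_0)$ if there are an open interval $I\subset\R^+$ containing $t_0$ and an open set $\omega\ni x_0$ such that $y[\phi]\in H^s_{loc}(\omega)$ for all $\phi\in C_c^\infty(I)$. The \emph{spatial singular support} $\sing_xy$ is the set of points of $\R^+\times\Omega$ where this fails with $C^\infty(\omega)$ in place of $H^s_{loc}(\omega)$. Finally, $u\in H^s_{loc}(x_0)$ means that $u$ is $H^s$ near $x_0$.
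\end{itemize}

\begin{theorem}\label{thm-dec}
Assume $(\mathfrak C_1)$. There are $D,Q\in\cL(H)$, with $Q$ invertible, such that
\begin{equation}\label{two}
\varPhi(t)=\cP(t)+\cW(t),\qquad \cP(t):=e^{t(A+D)}Q,\qquad t\ge0,
\end{equation}
and the following statements hold.
\begin{enumerate}
\item[(i)] The semigroup $e^{t(A+D)}$ is analytic, $D\in\cL(\cH^{-2},H)$ and $Q-\Id\in\cL(\cH^{-2},\cH^2)$. If $M\in C^\infty([0,\infty)\times\overline\Omega)$, then $\cP(\cdot)y_0\in C^\infty(\R^+\times\Omega)$ for all $y_0\in H$.
\item[(ii)] $\cW\in C^\infty([0,\infty);\cL(\cH^{-2},\cH^2))$. For each $t\ge0$, the operator $A\cW(t)A+M(t,\cdot)$ is compact on $H$.
\item[(iii)] Let $M$ be independent of $x$. Then $D$, $Q$ and $\cW(t)$ are functions of $A$, and $\cP(t)\cH^{-\infty}\subset\cH^{+\infty}$ for $t>0$. For all $N\ge1$ and $s\in\R$, both
\[
t\mapsto e^{-tA}\big(\cP(t)-\cP_N(t)\big)\quad\text{and}\quad t\mapsto\cW(t)-\cW_N(t)
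\]
belong to $C^\infty([0,\infty);\cL(\cH^s,\cH^{s+2N+2}))$.
\item[(iv)] Let $M$ be independent of $x$. Suppose that also $\varPhi(t)=e^{t(A+\widetilde D)}\widetilde Q+\widetilde\cW(t)$, where $\widetilde D,\widetilde Q$ are bounded functions of $A$ and $\widetilde\cW\in C^\infty([0,\infty);\cL(H))$. Then $D-\widetilde D$, $Q-\widetilde Q$ and $\cW(t)-\widetilde\cW(t)$ map $\cH^{-\infty}$ into $\cH^{+\infty}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-series}
For $M=M(t)\in C^\infty([0,\infty))$, the following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is the restriction of an entire function of exponential type.
\item[(ii)] For some $J$, the operators $\cP_N(t)$ and $\cW_N(t)$ converge in norm on the closed span of $\{e_j\}_{j\ge J}$ as $N\to\infty$, locally uniformly in $t\ge0$, and their limits add up to $\varPhi(t)$ there.
\item[(iii)] For some $\eta>0$, the series $\sum_lh_l(t)\eta^{-l-1}$ converges locally uniformly on $[0,\infty)$.
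\end{enumerate}
If $M$ is real analytic on $[0,\infty)$, convergence at $t=0$ alone in (iii) implies (i).
\end{theorem}

\begin{theorem}\label{thm-sing}
Assume $(\mathfrak C_2)$. Let $y_0\in\cH^{-\infty}$, $y=\varPhi(\cdot)y_0$, $t_0>0$, $x_0\in\Omega$ and $s\in\R$.
\begin{enumerate}
\item[(i)] If $\kappa(t_0)<\infty$, then
\[
y\in H^s_x(t_0,x_0)\iff y_0\in H^{\,s-2\kappa(t_0)-2}_{loc}(x_0).
\]
If $\kappa(t_0)=\infty$, then $y\in H^s_x(t_0,x_0)$ always.
\item[(ii)] If $M\in L^2_{loc}([0,\infty))$, then $y\in H^s_x(t_0,x_0)$ if and only if $y\in L^2(I;H^s_{loc}(\omega))$ for some neighborhood $I\times\omega$ of $(t_0,x_0)$. If $M$ is smooth, $L^2$ may be replaced by $C^\infty$.
\item[(iii)] $\sing_xy=(\Sigma_M\cap\R^+)\times\sing y_0$. If $M$ is smooth, this is also the ordinary singular support of $y$ in $\R^+\times\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-times}
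Assume $(\mathfrak C_2)$.
\begin{enumerate}
\item[(i)] $\Sigma_M=[0,\infty)$ if and only if $0\in\supp M$.
\item[(ii)] If $M$ is nonzero and $e^{-\sigma t}M(t)$ has bounded variation on $[0,\infty)$ for some $\sigma\in\R$, then $\kappa(t)<\infty$ for all large $t$.
\item[(iii)] There is a smooth, compactly supported kernel with $0\in\supp M$ and $\kappa(1/3)=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-x}
Let $M\in C^\infty([0,\infty)\times\overline\Omega)$ and $s>0$, and write $y=\varPhi(\cdot)y_0$.
\begin{enumerate}
\item[(i)] If $\omega\subset\Omega$ is open and $y_0\in H\cap H^s_{loc}(\omega)$, then $y\in C^\infty(\R^+;H^{s+4}_{loc}(\omega))$.
\item[(ii)] Let $t_0>0$ and $x_0\in\Omega$. The equivalence
\[
y\in H^{s+4}_x(t_0,x_0)\iff y_0\in H^s_{loc}(x_0)
\]
holds for all $y_0\in H$ if and only if $t_0\in\supp M(\cdot,x_0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
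We comment on these results and on their sources.
\begin{itemize}
\item[(a1)] The essential point of \eqref{two} is that $\cW$ is smooth \emph{up to $t=0$}, so that the whole initial layer lies in $\cP$. By (iv), this determines the splitting up to smoothing operators. The difference $\varPhi(t)-e^{tA}$ lacks this property unless $M$ is flat at $0$ (see Proposition \ref{prop-nontrivial}). Part (iii) recovers \eqref{three}, and separates $\mathfrak R_N$ into a heat-like and a wave-like piece.

\item[(a2)] By Theorem \ref{thm-series}, letting $N\to\infty$ in \eqref{three} does not remove the remainder in general, even for analytic kernels. For $M(t)=1/(1+t)$, the series diverges at $t=0$ for every $\eta$.

\item[(a3)] A nonzero analytic kernel has $\kappa\equiv1$, and then Theorem \ref{thm-sing} with $s=0$ is \eqref{law}. For $M\in L^2_{loc}$, \eqref{law} holds for all data exactly at the times $t_0\in\supp M$. So the literal answer to (Q1) is negative, and the correct statement has $A^{-\kappa(t_0)-1}$ in place of $A^{-2}$. Proposition \ref{prop-nontrivial} treats the non-triviality of the coefficients.

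\item[(a4)] Suppose that $0\in\supp M$. By Theorems \ref{thm-sing} and \ref{thm-times}(i),
\[
\sing_xy=\R^+\times\sing y_0,
\]
whatever the sign and the regularity of $M$. The difficulty is that $M^{*j}$ may vanish on intervals through cancellation. Titchmarsh's convolution theorem locates only the ends of the supports, and the powers $M^{*j}$ need not span a dense subspace of $L^1(0,1)$ (see \cite{Potts}). Theorem \ref{thm-times}(iii) shows that the closure in the definition of $\Sigma_M$ cannot be dropped.

\item[(a5)] The operator $D$ solves a Riccati-type equation, as in Chang's decoupling of singularly perturbed systems \cite{Chang}. The proof of Theorem \ref{thm-times}(i) adapts the Wiman--Valiron method \cite{Hayman}. Part (ii) is a local limit argument in the spirit of \cite{RS}. The series \eqref{w-series} comes from \cite{HP,WZZ}, and the elliptic bootstrap in Proposition \ref{prop-local}(ii) follows \cite[Proposition 4.2]{WZZ}.
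\end{itemize}
\end{remark}

\subsection{Plan of the paper}
Section 2 studies the supports of the powers $M^{*j}$. Section 3 deals with the scalar equations satisfied by the Fourier coefficients. In Section 4 we construct $\cP$ and $\cW$ and prove the main theorems. Section 5 gives examples, Section 6 lists the remaining questions, and Section 7 is an appendix.

\section{Properties of the convolution powers}

In this section $M$ is nonzero and satisfies $(\mathfrak C_2)$. Suppose that $e^{-xt}M(t)$ is integrable for all $x>\sigma$, and set
\[
\widehat M(z):=\int_0^\infty e^{-zt}M(t)\,dt,\qquad g(x):=\log\max_{\xi\in\R}|\widehat M(x+i\xi)|\qquad(\Re z,\ x>\sigma).
\]
The maximum is attained, by the Riemann--Lebesgue lemma. The function $g$ is convex by the three lines theorem, and $g(x)\to-\infty$ as $x\to+\infty$. Let $\nu$ be the right derivative of $-g$. Then
\begin{equation}\label{nu}
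\nu\text{ is positive, nonincreasing, and not integrable at }+\infty.
\end{equation}

The first proposition shows that suitably weighted powers of $M$ approximate any Dirac mass on $\R^+$.

\begin{proposition}\label{prop-dense}
If $0\in\supp M$, then every $t_0>0$ belongs to $\Sigma_M$.
\end{proposition}

\begin{proof}
Setting $M=0$ on $(t_0+1,\infty)$ does not change any $M^{*j}$ on $[0,t_0+1]$. So we may assume that $M$ has compact support, and then $g$ is defined on $\R$.

\smallskip\noindent\emph{Step 1. We show that $\nu(x)\to0$ as $x\to+\infty$.}
Otherwise $\nu\ge a>0$, so $e^{g(x)}\le Ce^{-ax}$ for $x\ge0$. Let $\phi\in C_c^\infty(\R)$ be supported in $(-\infty,b]$, with $b<a$. The Fourier transform of $e^{xt}\phi$ has $L^1$ norm at most $C(1+x)^2e^{bx}$. Parseval's formula for $e^{-xt}M$ and $e^{xt}\phi$ gives
\[
\Big|\int M\phi\,dt\Big|\le C(1+x)^2e^{(b-a)x}\longrightarrow0\qquad(x\to+\infty).
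\]
Thus $M=0$ a.e.\ on $[0,a)$, a contradiction.

\smallskip\noindent\emph{Step 2. Choice of the powers and of the weights.}
There is a sequence $x_k\to+\infty$ with $\nu(x_k-1)/\nu(x_k+1)\to1$. Indeed, otherwise $\nu(x+2)\le\theta\nu(x)$ for some $\theta<1$ and all large $x$, contrary to \eqref{nu}. Put $\nu_k:=\nu(x_k)$ and $j_k:=\lceil t_0/\nu_k\rceil$. By Step 1, $j_k\nu_k\to t_0$. Choose $z_k$ with $\Re z_k=x_k$ and $|\widehat M(z_k)|=e^{g(x_k)}$, and define
\[
f_k(\zeta):=e^{j_k\nu_k\zeta}\bigg(\frac{\widehat M(z_k+\zeta)}{\widehat M(z_k)}\bigg)^{j_k}.
\]
For $u=\Re\zeta\in[-1,1]$, the monotonicity of $\nu$ yields
\[
\log|f_k(\zeta)|\le j_k\big(g(x_k+u)-g(x_k)+\nu_ku\big)\le j_k\nu_k\Big(\frac{\nu(x_k-1)}{\nu(x_k+1)}-1\Big)\longrightarrow0.
\]
By Montel's theorem, $(f_k)$ is a normal family in the strip $|\Re\zeta|<1$. Every limit $f$ satisfies $|f|\le1=f(0)$, so $f\equiv1$ by the maximum principle. Hence $f_k\to1$ locally uniformly in the strip.

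\smallskip\noindent\emph{Step 3. Conclusion.}
The function $\mu_k(t):=\widehat M(z_k)^{-j_k}e^{-z_kt}M^{*j_k}(t)$ has Fourier transform $e^{-ij_k\nu_k\xi}f_k(i\xi)$. This is bounded by $1$, by the choice of $z_k$, and tends pointwise to $e^{-it_0\xi}$. By dominated convergence, $\int\mu_k\phi\to\phi(t_0)$ for every $\phi\in C_c^\infty(\R)$. Therefore each neighborhood of $t_0$ meets $\supp M^{*j_k}$ for large $k$.
\end{proof}

The next proposition concerns large times, and allows $M$ to vanish near the origin.

\begin{proposition}\label{prop-late}
If $e^{-\sigma t}M(t)$ has bounded variation on $[0,\infty)$, then $\kappa(t)<\infty$ for all large $t$.
\end{proposition}

\begin{proof}
For $x>\sigma$ we have $|\widehat M(x+i\xi)|\le C_x/(1+|\xi|)$. In particular $\widehat M'/\widehat M$ is not constant, so its derivative has at most countably many zeros. A convex function has a second order Taylor expansion at almost every point. We can therefore fix $x>\sigma$ such that $(\widehat M'/\widehat M)'$ has no zero on the line $\Re z=x$ and
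\[
g(x+u)\le g(x)-\nu u+Cu^2\quad\text{for small }u,\qquad\text{where }\nu:=\nu(x)>0.
\]

The function $\xi\mapsto|\widehat M(x+i\xi)|^2$ is real analytic and tends to $0$ at infinity. So it attains its maximum at finitely many points $\xi_1,\dots,\xi_K$. With $z_k:=x+i\xi_k$, write
\[
\log\frac{\widehat M(z_k+\zeta)}{\widehat M(z_k)}=\beta_k\zeta+\alpha_k\zeta^2+O(|\zeta|^3),\qquad\alpha_k\ne0.
\]
The real part is at most $-\nu\Re\zeta+C(\Re\zeta)^2$. Comparing first order terms gives $\beta_k=-\nu$. Comparing second order terms gives $\Re(\alpha_k\zeta^2)\le C(\Re\zeta)^2$ for all $\zeta$. Imaginary $\zeta$ show that $\Re\alpha_k\ge0$. If $\Re\alpha_k=0$, the same inequality forces $\operatorname{Im}\alpha_k=0$, which is excluded. Thus $\Re\alpha_k>0$.

Given a large $t$, put $j:=\lfloor t/\nu\rfloor$ and $f(r):=e^{-xr}M^{*j}(r)$. For $j>K$, the function $f$ is of class $C^{K-1}$. For $0\le l<K$, Fourier inversion and Laplace's method give, as $t\to\infty$,
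\begin{align*}
\sqrt j\,e^{-jg(x)}f^{(l)}(t)
&=\frac{\sqrt j}{2\pi}\int_\R(i\xi)^l\big(e^{-g(x)}\widehat M(x+i\xi)\big)^je^{i\xi t}\,d\xi\\
&=\sum_{k=1}^K(i\xi_k)^l\frac{\omega_k(t)}{\sqrt{4\pi\alpha_k}}+o(1),
\end{align*}
where $\omega_k(t):=(e^{-g(x)}\widehat M(z_k))^je^{i\xi_kt}$ has modulus $1$. To justify this, substitute $\xi=\xi_k+\theta/\sqrt j$ near $\xi_k$. Since $t-j\nu$ is bounded, the integrand divided by $\omega_k(t)$ tends to $(i\xi_k)^le^{-\alpha_k\theta^2}$, and it is dominated by $Ce^{-c\theta^2}$. The rest of the line contributes an exponentially small term, because $|\xi|^l|\widehat M(x+i\xi)|^{K+1}$ is integrable.

The Vandermonde matrix $((i\xi_k)^l)$ is invertible. Hence, for large $t$, some $f^{(l)}(t)$ is nonzero, and $t\in\supp M^{*j}$.
\end{proof}

\section{Parameterized ODEs with memory}

Under $(\mathfrak C_2)$ we have $\varPhi(t)e_j=w_{\eta_j}(t)e_j$, where $w_\eta$ solves
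\[
w'+\eta w+M*w=0,\qquad w(0)=1\qquad(\eta>0).
\]

\begin{lemma}\label{lem-series}
Put $E_j(t):=t^je^{-\eta t}/j!$. Then
\begin{equation}\label{w-series}
w_\eta=\sum_{j\ge0}(-1)^jM^{*j}*E_j,
\end{equation}
and $|w_\eta|\le\exp(T\|M\|_{L^1(0,T)})$ on $[0,T]$. In particular, $\varPhi(\cdot)y_0\in C([0,\infty);\cH^s)$ for $y_0\in\cH^s$. If $M\in L^2(0,T)$ and $k\ge1$, then, with $C$ independent of $\eta$,
\begin{equation}\label{tail}
\sum_{j\ge k}\|M^{*j}*E_j\|_{L^2(0,T)}\le C\eta^{-k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Iterate $w=E_0-E_0*M*w$, and use $E_0^{*(j+1)}=E_j$ and $E_j\le T^j/j!$. This gives \eqref{w-series} and the bound. For \eqref{tail}, apply Young's inequality with the estimates
\[
\|M^{*j}\|_{L^2(0,T)}\le\|M\|_{L^2(0,T)}\|M\|_{L^1(0,T)}^{j-1},\qquad
\|E_j\|_{L^1(0,T)}\le\frac{T^{j-k}}{(j-k)!}\,\eta^{-k-1}.\qedhere
\]
\end{proof}

For the rest of this section $M$ is smooth. Then $K_M$ is smooth on $\{t\ge s\}$, and \eqref{w-series} reads $w_\eta(t)=e^{-\eta t}+\int_0^tK_M(t,s)e^{-\eta s}ds$. Repeated integration by parts gives the expansion of \cite[Sections 3 and 4.4]{WZZ}: for every $N$,
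\begin{equation}\label{expansion}
w_\eta(t)=e^{-\eta t}\Big(1+\sum_{l<N}p_l(t)\eta^{-l-1}\Big)+\sum_{l<N}h_l(t)\eta^{-l-1}+O(\eta^{-N-1})
\end{equation}
as $\eta\to\infty$, locally uniformly in $t\ge0$. Each $p_l$ is a polynomial, because $M^{*j}$ vanishes at $0$ to order at least $j-1$.

\begin{lemma}\label{lem-unique}
Suppose that \eqref{expansion} also holds, for every $N$ and along the sequence $\eta=\eta_j$, with polynomials $\widetilde p_l$ and continuous functions $\widetilde h_l$. Then $\widetilde p_l=p_l$ and $\widetilde h_l=h_l$.
\end{lemma}

\begin{proof}
Subtract the two expansions. Fixing $t>0$ gives $\widetilde h_l=h_l$. Now write $\widetilde p_l-p_l=\sum_k\gamma_{lk}t^k$, and take $t=\theta/\eta$ with $\theta\in[0,1]$. We obtain $\sum_{l<N}\sum_k\gamma_{lk}\theta^k\eta^{-l-k-1}=O(\eta^{-N-1})$. Hence $\sum_{l+k=m}\gamma_{lk}\theta^k=0$ for all $m<N$ and all $\theta$, so every $\gamma_{lk}$ vanishes.
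\end{proof}

\begin{proposition}\label{prop-nontrivial}
(i) The closure of $\{t>0:\ h_l(t)\ne0\text{ for some }l\}$ is $\Sigma_M$.

\noindent(ii) If $M$ is flat at $0$, then all $p_l$ vanish identically. Otherwise, for each $t\ge0$, some $p_l(t)$ is nonzero.
\end{proposition}

\begin{proof}
(i) By \eqref{def-h}, $h_l=(-1)^lM^{*l}$ on any open interval where $M,\dots,M^{*(l-1)}$ vanish. So all the $h_l$ vanish on an open interval if and only if all the $M^{*j}$, $j\ge1$, do.

(ii) If $M$ is flat at $0$, so is each $M^{*j}$, and \eqref{def-p} gives $p_l=0$. Otherwise let $k$ be the order of vanishing of $M$ at $0$. For $j\ge2$, $M^{*j}$ vanishes to order at least $2k+1$. Then \eqref{def-p} gives
\[
p_k(t)=(-1)^kM^{(k)}(0)\,t,\qquad p_{k+1}(0)=(-1)^k(k+1)M^{(k)}(0).\qedhere
\]
\end{proof}

The last two propositions of this section concern the convergence of \eqref{expansion}. Consider the distributions $P(\partial)\delta+f$, where $P$ is a polynomial and $f$ is smooth on $[0,\infty)$ and zero on $(-\infty,0)$. The map
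\[
P(\partial)\delta+f\ \longmapsto\ P(z)+\sum_{k\ge0}f^{(k)}(0)z^{-k-1}
\]
turns convolutions into products of formal series. Let $\Psi(z):=z+\sum_kM^{(k)}(0)z^{-k-1}$ be the image of $\delta'+M$, and let $P_l$ be the polynomial part of $\Psi^l$. The binomial theorem and \eqref{def-h} give
\begin{equation}\label{powers}
(\delta'+M)^{*l}=P_l(\partial)\delta+(-1)^lh_l.
\end{equation}

\begin{proposition}\label{prop-conv}
If $M$ is entire of exponential type, there is $\eta_*$ such that
\[
w_\eta(t)=e^{-\eta t}\Big(1+\sum_{l\ge0}p_l(t)\eta^{-l-1}\Big)+\sum_{l\ge0}h_l(t)\eta^{-l-1}\qquad(\eta\ge\eta_*,\ t\ge0).
\]
Both series converge uniformly for $\eta\ge\eta_*$ and bounded $t$.
\end{proposition}

\begin{proof}
For some $r$, the series $\Psi(z)-z$ converges near $\{|z|\ge r\}$, and it equals $\widehat M(z)$ for large $\Re z$. The Laplace transform of $w_\eta$ is $1/(\eta+\Psi)$. Inverting the transforms, and using \eqref{powers}, we get
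\[
h_l(t)=\frac{(-1)^l}{2\pi i}\oint_{|z|=r}\Psi(z)^le^{zt}dz,\qquad
w_\eta(t)=\frac1{2\pi i}\oint_{|z|=R}\frac{e^{zt}}{\eta+\Psi(z)}\,dz,
\]
where $R$ is large, depending on $\eta$. If $\eta\ge2\max_{|z|=r}|\Psi|$, the second integral taken over $|z|=r$ instead is the uniformly convergent series $\sum h_l(t)\eta^{-l-1}$.

The function $\Psi(z)-z$ is bounded on $|z|\ge r$. By Rouch\'e's theorem, for large $\eta$ the function $\eta+\Psi$ has exactly one zero there, and it is simple. By the implicit function theorem, this zero is $-\eta+d$, where $d$ is holomorphic in $u=1/\eta$ near $u=0$ and vanishes at $u=0$. The residue there is $e^{-\eta t}a(t,u)$, with
\[
a(t,u):=e^{td}/\Psi'(-\eta+d).
\]
The function $a$ is holomorphic for $t\in\mathbb C$ and small $u$, and $a(t,0)=1$. Its Taylor coefficients in $u$ are polynomials in $t$. By the residue theorem and Lemma \ref{lem-unique}, $a(t,u)=1+\sum p_l(t)u^{l+1}$.
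\end{proof}

\begin{proposition}\label{prop-div}
(i) If $|h_l(0)|\le C^{l+1}$ for all $l$, then $|M^{(k)}(0)|\le C_1^{k+1}$ for some $C_1$ and all $k$.

\noindent(ii) If for each $T$ there is $C$ with $\|h_l\|_{C([0,T])}\le C^{l+1}$ for all $l$, then $M$ is the restriction of an entire function of exponential type.
\end{proposition}

\begin{proof}
(i) Let $Z(w)=w+\sum_{l\ge1}c_lw^{-l}$ be the formal inverse of $\Psi$ under composition. Write $\operatorname{Res}$ for the coefficient of the power $-1$. By \eqref{powers} and the invariance of formal residues under the substitution $z=Z(w)$,
\[
(-1)^lh_l(0)=\operatorname{Res}\Psi(z)^l=\operatorname{Res}\,w^lZ'(w)=-lc_l.
\]
So $Z$ converges near infinity, and by the inverse function theorem so does $\Psi$. This is the claim.

(ii) Write $Z(w)^k=\sum_{l\le k}b_{kl}w^l$. Since $Z$ converges near infinity, Cauchy's estimates give $|b_{kl}|\le C_2^k$ for $0\le l\le k$. Taking polynomial parts in $z^k=Z(\Psi(z))^k$, we find $z^k=\sum_{l=0}^kb_{kl}P_l(z)$. On the other hand, convolving \eqref{powers} with $\delta'+M$ gives
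\[
P_l(\partial)M=(-1)^{l+1}(h_{l+1}+h_l'+M*h_l)\quad\text{on }\R^+.
\]
Therefore
\[
M^{(k)}=\sum_{l=0}^k(-1)^{l+1}b_{kl}\,(h_{l+1}+h_l'+M*h_l).
\]
Integrating over $(0,t)$ and using (i), we obtain $\|M^{(k-1)}\|_{C([0,T])}\le C_T^k$ for all $k\ge1$. Thus $M$ coincides on each $[0,T]$ with its Taylor series at $0$, which is entire of exponential type by (i).
\end{proof}

\section{Analysis of the memory-flow}

\subsection{Construction of the components}

Assume $(\mathfrak C_1)$. We first build an auxiliary equation that is smooth across $t=0$. Extend $M$ to $t\ge-1$ by Seeley's formula \cite{Seeley}. This extension is linear and acts only on $t$. It preserves smoothness in $t$, joint smoothness in $(t,x)$, and independence of $x$.

Let $B(t)\in\cL(H)$ be multiplication by $M(t,\cdot)$. Put $b:=\max_{[-1,0]}\|B\|$, and fix $\tau\in(0,1]$ with $b\tau\le1/10$. For $t$ of either sign, $B*V(t)$ denotes the oriented integral $\int_0^tB(t-r)V(r)\,dr$. Finally, let $X:=\cL(\cH^{-2},H)\subset\cL(H)$. An operator $T$ lies in $X$ exactly when $TA$ extends to a bounded operator on $H$, and then $\|T\|_X=\|TA\|$.

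\begin{proposition}\label{prop-S}
There is $D\in\cL(H)$, with $\|D\|\le1$, such that the functions
\[
S(t):=e^{t(A+D)},\qquad F(t):=\int_0^{t+\tau}B(t-r)S(r)\,dr\quad(t\ge-\tau)
\]
have the following properties.
\begin{enumerate}
\item[(i)] $D=F(0)$, and $S'-AS+B*S=F$ on $\R^+$.
\item[(ii)] With values in $X$, $F$ is locally bounded on $[-\tau,\infty)$ and smooth on $(-\tau,\infty)$.
\item[(iii)] $F(t)A+B(t)$ is compact on $H$ for $t>-\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\|D_1\|,\|D_2\|\le1$, Duhamel's formula gives
\[
\|e^{r(A+D_1)}\|\le e^r,\qquad\|e^{r(A+D_1)}-e^{r(A+D_2)}\|\le re^r\|D_1-D_2\|.
\]
Since $eb\tau<1$, the map $D\mapsto\int_0^\tau B(-r)e^{r(A+D)}dr$ is a contraction of the closed unit ball of $\cL(H)$. Let $D$ be its fixed point, so that $D=F(0)$. As a bounded perturbation of $A$, the operator $A+D$ generates an analytic semigroup and has domain $\cH^2$ \cite[Section 3.2]{Pazy}. For $t>0$,
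\begin{equation}\label{anticipate}
S'(t)-AS(t)=DS(t)=\int_0^\tau B(-r)S(t+r)\,dr=F(t)-B*S(t).
\end{equation}
This proves (i).

Define $F_k$ like $F$, with $B^{(k)}$ in place of $B$. For $t>-\tau$ we have $F_k'(t)=B^{(k)}(-\tau)S(t+\tau)+F_{k+1}(t)$. So each $F_k$ is smooth on $(-\tau,\infty)$ with values in $\cL(H)$. On $\cH^2$ we have $S(r)(A+D)=S'(r)$, and an integration by parts gives
\[
F(t)A=-B(t)+B(-\tau)S(t+\tau)+F_1(t)-F(t)D.
\]
This proves (ii). The operator $S(r)$ is compact for $r>0$, hence so are $F(t)$ and $F_1(t)$. This proves (iii).
\end{proof}

The next proposition cancels the source term $F$. Starting at time $-\tau$ avoids a layer at $t=0$.

\begin{proposition}\label{prop-V}
There is $V\in C^\infty((-\tau,\infty);\cL(\cH^{-2},\cH^2))$ such that $\|V(0)\|_{\cL(H)}<1$ and
\begin{equation}\label{eq-V}
V'-AV+B*V=-F\quad\text{on }(-\tau,\infty).
\end{equation}
\end{proposition}

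\begin{proof}
We solve
\begin{equation}\label{int-V}
V(t)=-\int_{-\tau}^te^{(t-r)A}f(r)\,dr,\qquad f:=F+B*V.
\end{equation}
On $[-\tau,0]$, the part that is linear in $V$ has norm at most $b\tau^2\le1/10$, both in $C([-\tau,0];X)$ and in $C([-\tau,0];\cL(H))$. So there is a unique solution in $C([-\tau,0];X)$. Since $\|F\|_{\cL(H)}\le eb\tau$ on this interval,
\[
\|V(0)\|_{\cL(H)}\le\tfrac{10}9eb\tau^2\le e/9<1.
\]
For $t\ge0$, \eqref{int-V} is a Volterra equation, and Picard iteration gives $V\in C([-\tau,\infty);X)$.

Suppose that $V\in C^k((-\tau,\infty);X)$ for some $k\ge0$. For each $m$ we have $(B^{(m)}*V)'=B^{(m)}(0)V+B^{(m+1)}*V$. Hence $f\in C^{k+1}((-\tau,\infty);X)$. For $t>t_1>-\tau$,
\[
V(t)=e^{(t-t_1)A}V(t_1)-\int_0^{t-t_1}e^{rA}f(t-r)\,dr.
\]
Differentiating this formula shows that $V\in C^{k+1}((-\tau,\infty);X)$. Thus $V$ and $f$ are smooth with values in $X$. As $f$ is $C^1$, the mild solution is classical \cite[Section 4.2]{Pazy}, so \eqref{eq-V} holds. Finally, $AV=V'+f$ is smooth with values in $X$.
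\end{proof}

\subsection{Local regularity}

Assume $(\mathfrak C_2)$. For an open interval $I\subset\R^+$, let $\kappa(I):=\min_{t\in I}\kappa(t)$. We use Lemma \ref{lem-app} freely.

\begin{proposition}\label{prop-local}
Let $y_0\in\cH^{-\infty}$, $y=\varPhi(\cdot)y_0$ and $s\in\R$. Let $\omega\subset\Omega$ be open, and let $k$ be an integer with $1\le k\le\kappa(I)$.
\begin{enumerate}
\item[(i)] If $y_0\in H^{s-2k-2}_{loc}(\omega)$, then $y[\phi]\in H^s_{loc}(\omega)$ for all $\phi\in C_c^\infty(I)$.
\item[(ii)] The converse holds when $k=\kappa(I)$.
\item[(iii)] If $y_0\in H^{s-2k-2}_{loc}(\omega)$ and $M\in L^2_{loc}([0,\infty))$, then $y\in L^2_{loc}(I;H^s_{loc}(\omega))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi\in C^\infty([0,\infty))$ have bounded support, and put
\begin{equation}\label{dagger}
M^\dagger\phi(t):=\int_0^\infty M(r)\phi(t+r)\,dr,\qquad L\phi:=\phi'-M^\dagger\phi.
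\end{equation}
Then $L\phi$ is again smooth with bounded support. Testing the equation with $\phi$ gives $-Ay[\phi]=\phi(0)y_0+y[L\phi]$. By iteration,
\begin{equation}\label{average}
y[\phi]=\sum_{l<N}c_lG^{l+1}y_0+G^Ny[L^N\phi],\qquad c_l:=(L^l\phi)(0).
\end{equation}
We fix $N>k$ so large that the last term lies in $\cH^s$. For $\phi\in C_c^\infty(I)$, the binomial theorem gives
\[
c_l=\sum_{j=1}^l(-1)^j\binom lj\int M^{*j}\phi^{(l-j)}dt.
\]
Hence $c_l=0$ for $l<k$, and $c_k=(-1)^k\int M^{*k}\phi\,dt$.

(i) For $l\ge k$ we have $G^{l+1}y_0\in H^s_{loc}(\omega)$, so the claim follows from \eqref{average}.

(ii) Choose $\phi$ with $c_k\ne0$, and put $u:=G^{k+1}y_0$. By \eqref{average},
\[
c_ku+\sum_{k<l<N}c_lG^{l-k}u\in H^s_{loc}(\omega).
\]
So $u\in H^\sigma_{loc}(\omega)$ implies $u\in H^{\min(s,\sigma+2)}_{loc}(\omega)$. The former holds for some $\sigma$. After finitely many steps $u\in H^s_{loc}(\omega)$, that is, $y_0\in H^{s-2k-2}_{loc}(\omega)$.

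(iii) Put $u_j(t):=t^je^{tA}y_0/j!$. By Lemma \ref{lem-series}, if $y_0\in\cH^\sigma$ and $m\ge1$, then
\begin{equation}\label{split}
y-\sum_{j<m}(-1)^jM^{*j}*u_j\in L^2_{loc}([0,\infty);\cH^{\sigma+2m+2}).
\end{equation}
Fix an open set $\omega'\Subset\omega$, and $\chi\in C_c^\infty(\omega)$ equal to $1$ on $\omega'$. Writing $y_0=\chi y_0+(y_0-\chi y_0)$, we are reduced to two cases.

Suppose first that $y_0\in\cH^{s-2k-2}$, and use \eqref{split} with $m=k$. Let $t$ range over a compact subset of $I$. For $1\le j<k$, $M^{*j}$ vanishes on $I$. So $M^{*j}*u_j(t)$ involves $u_j(r)$ only for $r\ge\varepsilon$, with a fixed $\varepsilon>0$. These terms, and also $u_0(t)$, are therefore bounded in $\cH^s$.

Suppose next that $y_0=0$ in $\omega'$. Then $u_0$, extended by $0$ to $t<0$, solves the heat equation in $\R\times\omega'$ in the sense of distributions. By hypoellipticity it is smooth there. So each $M^{*j}*u_j$ lies in $C([0,\infty);H^s_{loc}(\omega'))$, and \eqref{split} with $m$ large finishes the proof.
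\end{proof}

\subsection{Proofs of Theorems \ref{thm-dec}--\ref{thm-times}}

\begin{proof}[Proof of Theorem \ref{thm-dec}]
By Propositions \ref{prop-S} and \ref{prop-V}, $U:=S+V$ satisfies $U'-AU+B*U=0$ on $\R^+$. It is strongly continuous at $0$, and $U(0)=\Id+V(0)$ is invertible. Put
\[
Q:=(\Id+V(0))^{-1},\qquad\cW(t):=V(t)Q.
\]
Uniqueness for \eqref{eq} gives $\varPhi(t)=U(t)Q$, which is \eqref{two}.

\smallskip\noindent\emph{Step 1. Proof of (i).}
We have $D=F(0)\in X$ and
\[
Q-\Id=-V(0)+V(0)QV(0)\in\cL(\cH^{-2},\cH^2).
\]
Let $M$ be smooth in $(t,x)$, and put $u:=\cP(\cdot)y_0\in C^\infty(\R^+;H)$. By \eqref{anticipate},
\[
\Delta u(t)=u'(t)-\int_0^\tau M(-r,\cdot)u(t+r)\,dr.
\]
Thus $u\in C^\infty(\R^+;H^\sigma_{loc}(\Omega))$ implies $u\in C^\infty(\R^+;H^{\sigma+2}_{loc}(\Omega))$, and $u$ is smooth.

\smallskip\noindent\emph{Step 2. Proof of (ii).}
The regularity of $\cW$ follows from that of $V$, because $Q\in\cL(\cH^{-2})$. By \eqref{eq-V},
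\[
A\cW A+B=(FA+B)+V'A+(B*V)A+AV(Q-\Id)A.
\]
The first term on the right is compact by Proposition \ref{prop-S}(iii). The others are compact because $V'A$, $VA$ and $(Q-\Id)A$ map $H$ boundedly into $\cH^2$.

\smallskip\noindent\emph{Step 3. Proof of (iii).}
The bounded functions of $A$ form a closed subalgebra of $\cL(H)$, and all the iterations above preserve it. Let $d,q,f(t),v(t)$ be the values of $D,Q,F(t),V(t)$ at an eigenvalue $\eta$ of $-A$. Then $\cP(t)$ has the value $qe^{td}e^{-\eta t}$. Since $|d|\le1$ and $q$ is bounded, $\cP(t)$ is infinitely smoothing for $t>0$.

In what follows, $O(\cdot)$ refers to large eigenvalues $\eta$, and holds for each $t$-derivative, locally uniformly in $t\ge0$. Let $\mathcal E_N$ be the algebra of functions of $(t,\eta)$ that are equal, up to $O(\eta^{-N})$, to a polynomial in $1/\eta$ with coefficients in $C^\infty([0,\infty))$. Integrating by parts in the definition of $F$ gives, for every $m$,
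\[
f(t)=\sum_{k<m}(-1)^kM^{(k)}(t)(\eta-d)^{-k-1}+O(\eta^{-m-1}).
\]
If $d\in\mathcal E_N$, then $(\eta-d)^{-1}\in\mathcal E_{N+2}$, so $f$ and $d=f(0)$ belong to $\mathcal E_{N+2}$. Since $d\in\mathcal E_0$, both belong to every $\mathcal E_N$, and $d=O(\eta^{-1})$. Next, $v=O(\eta^{-2})$ by Proposition \ref{prop-V}, and \eqref{eq-V} reads
\[
v=-\eta^{-1}(f+v'+M*v).
\]
So $v\in\mathcal E_N$ implies $v\in\mathcal E_{N+1}$. It follows that $v$, $q=(1+v(0))^{-1}$, $qv$ and $qe^{td}$ belong to every $\mathcal E_N$. The coefficients of $qe^{td}$ are polynomials in $t$, and the leading one is $1$. Since $w_\eta=e^{-\eta t}qe^{td}+qv$, Lemma \ref{lem-unique} gives
\[
qe^{td}=1+\sum_{l<N}p_l(t)\eta^{-l-1}+O(\eta^{-N-1}),\qquad qv=\sum_{l<N}h_l(t)\eta^{-l-1}+O(\eta^{-N-1}).
\]
This is (iii).

\smallskip\noindent\emph{Step 4. Proof of (iv).}
With the same notation, put $\lambda:=\eta-d$ and $\widetilde\lambda:=\eta-\widetilde d$. The operator $\widetilde\cW-\cW$ has the value $qe^{-\lambda t}-\widetilde qe^{-\widetilde\lambda t}$. Its smoothness at $t=0$ shows that
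\[
a_k:=q\lambda^k-\widetilde q\,\widetilde\lambda^k=O(1)\quad\text{for every }k.
\]
Now $q\lambda^k(\lambda-\widetilde\lambda)=a_{k+1}-\widetilde\lambda a_k=O(\eta)$, and $q\to1$. So $d-\widetilde d$ decays faster than any power of $\eta$. So does $q-\widetilde q$, because $(q-\widetilde q)\lambda^k=a_k+\widetilde q(\widetilde\lambda^k-\lambda^k)=O(1)$. The assertion on $\cW(t)-\widetilde\cW(t)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-series}]
Proposition \ref{prop-conv} gives (i)$\Rightarrow$(ii), and taking $\eta=\eta_J$ gives (ii)$\Rightarrow$(iii). The terms of a uniformly convergent series of continuous functions on $[0,T]$ are uniformly bounded. So Proposition \ref{prop-div}(ii) gives (iii)$\Rightarrow$(i). The last assertion follows from Proposition \ref{prop-div}(i) and the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sing}]
If $\kappa(t_0)<\infty$, then $\kappa(I)=\kappa(t_0)$ for all small intervals $I\ni t_0$. If $\kappa(t_0)=\infty$, then $\kappa(I)\to\infty$ as $I$ shrinks to $t_0$, while $y_0\in H^{s-2k-2}_{loc}(\Omega)$ for large $k$. So (i), and the first part of (ii), follow from Proposition \ref{prop-local}.

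Let $M$ be smooth, and assume the hypothesis of Proposition \ref{prop-local}(i). By \eqref{def-h}, $h_l=0$ on $I$ for $l<k$. Theorem \ref{thm-dec}(iii), with $N$ large, shows that
\[
y-\sum_{k\le l<N}h_l(\cdot)G^{l+1}y_0\in C^\infty(I;\cH^s).
\]
Hence $y\in C^\infty(I;H^s_{loc}(\omega))$. This completes (ii).

For (iii), suppose that $t_0\notin\Sigma_M$ or $x_0\notin\sing y_0$. Then there is a neighborhood $I\times\omega$ of $(t_0,x_0)$ on which, for every $s$, the hypothesis of Proposition \ref{prop-local}(i) holds for some $k$. So $(t_0,x_0)\notin\sing_xy$. If $M$ is smooth, the previous paragraph gives $y\in C^\infty(I\times\omega)$.

Conversely, let $t_0\in\Sigma_M$, and suppose that $y[\phi]\in C^\infty(\omega)$ for all $\phi\in C_c^\infty(I)$, where $I\ni t_0$. Then $\kappa(I)<\infty$, and Proposition \ref{prop-local}(ii) gives $y_0\in C^\infty(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-times}]
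If $M$ vanishes near $0$, all its powers vanish on the same neighborhood. Together with Proposition \ref{prop-dense}, this proves (i). Part (ii) is Proposition \ref{prop-late}, and (iii) is proved in Example \ref{ex-hole}.
\end{proof}

\subsection{Space-dependent kernels}

Let $M\in C^\infty([0,\infty)\times\overline\Omega)$. We now let the test functions depend on $x$. Let $\mathcal T_T$ be the Fr\'echet space of functions $\psi\in C^\infty([0,\infty)\times\overline\Omega)$ that vanish for $t\ge T$. We define $y[\psi]$ and $M^\dagger\psi$ as before (see \eqref{dagger}), for each fixed $x$.

\begin{lemma}\label{lem-x}
Let $\sigma\ge0$ and $y_0\in H\cap H^\sigma_{loc}(\omega)$. Then $\psi\mapsto y[\psi]$ is continuous from $\mathcal T_T$ to $H^{\sigma+2}_{loc}(\omega)$. Moreover, for $\phi\in C_c^\infty(\R^+)$,
\begin{equation}\label{principal}
\Delta y[\phi]-m_\phi\,Gy_0\in H^{\sigma+3}_{loc}(\omega),\qquad m_\phi(x):=\int_0^\infty M(t,x)\phi(t)\,dt.
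\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq} with $\psi$, and use $\psi\Delta y=\Delta(\psi y)-2\operatorname{div}(y\nabla\psi)+y\Delta\psi$. In the sense of distributions on $\Omega$,
\begin{equation}\label{test-x}
-\Delta\big(y[\psi]\big)=\psi(0,\cdot)y_0+y[\partial_t\psi+\Delta\psi-M^\dagger\psi]-2\operatorname{div}y[\nabla\psi].
\end{equation}
The map $\psi\mapsto y[\psi]$ is continuous into $H$. If it is continuous into $H^r_{loc}(\omega)$, then \eqref{test-x} and the interior elliptic estimates make it continuous into $H^{\min(\sigma+2,r+1)}_{loc}(\omega)$. This proves the first claim.

It follows that $-\Delta(y[\psi])$ and $-\Delta(\psi(0,\cdot)Gy_0)$ both equal $\psi(0,\cdot)y_0$ modulo $H^{\sigma+1}_{loc}(\omega)$. Hence
\[
y[\psi]-\psi(0,\cdot)Gy_0\in H^{\sigma+3}_{loc}(\omega).
\]
For $\phi\in C_c^\infty(\R^+)$, \eqref{test-x} reduces to $\Delta y[\phi]=y[\psi]$ with $\psi:=M^\dagger\phi-\phi'$. Since $\psi(0,\cdot)=m_\phi$, we obtain \eqref{principal}.
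\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-x}]
(i) By Theorem \ref{thm-dec}, $y\in C^\infty(\R^+;H)$. Suppose that $y\in C^\infty(\R^+;H^r_{loc}(\omega))$. Given $\varepsilon>0$, choose a smooth function $\theta$ equal to $1$ near $0$ and to $0$ on $[\varepsilon,\infty)$. For $t>\varepsilon$, the memory term equals
\[
y[\psi_t]+\int_0^tM(t-\rho,\cdot)(1-\theta(\rho))y(\rho)\,d\rho,\qquad\psi_t(\rho,x):=\theta(\rho)M(t-\rho,x).
\]
The map $t\mapsto\psi_t$ is smooth into $\mathcal T_\varepsilon$. By Lemma \ref{lem-x}, the first term is smooth in $t$ with values in $H^{s+2}_{loc}(\omega)$. The second is smooth with values in $H^r_{loc}(\omega)$. As $\varepsilon$ is arbitrary, the equation gives $y\in C^\infty(\R^+;H^{\min(s+4,r+2)}_{loc}(\omega))$. Iteration proves (i).

(ii) The implication $\Leftarrow$ always holds, by (i). Suppose that $t_0\in\supp M(\cdot,x_0)$ and $y\in H^{s+4}_x(t_0,x_0)$. We can choose $\phi$ and $\omega\ni x_0$ so that $y[\phi]\in H^{s+4}_{loc}(\omega)$ and $m_\phi$ has no zero in $\omega$. If $y_0\in H^\sigma_{loc}(\omega)$, then \eqref{principal} gives $Gy_0\in H^{\min(s+2,\sigma+3)}_{loc}(\omega)$, that is, $y_0\in H^{\min(s,\sigma+1)}_{loc}(\omega)$. Starting from $\sigma=0$, we reach $y_0\in H^s_{loc}(\omega)$.

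Now suppose that $M(\cdot,x_0)=0$ on an open interval $I\ni t_0$. We may assume that $x_0=0$. Let $U$ have Fourier transform $(1+|\xi|^2)^{-(s+2)/2-n/4}$. Then $U\in H^r(\R^n)$ exactly when $r<s+2$, and $x_iU\in H^{s+2}(\R^n)$ for each $i$. For any cutoff $\chi$ equal to $1$ near $0$,
\[
(1-\chi)U=\sum_i(1-\chi)\frac{x_i}{|x|^2}\,x_iU\in H^{s+2}(\R^n).
\]
Hence $U\notin H^{s+2}_{loc}(0)$. Take such a $\chi$ supported in a ball $\omega\Subset\Omega$ centered at $0$, and put $y_0:=-\Delta(\chi U)$. Then $y_0\notin H^s_{loc}(0)$, but $y_0\in H^\sigma(\R^n)$ with $\sigma:=\max(0,s-1)$.

For $\phi\in C_c^\infty(I)$ we have $m_\phi(0)=0$, so $m_\phi=\sum x_ia_i$ in $\omega$ with smooth $a_i$. Therefore $m_\phi Gy_0=\sum a_i\chi\,x_iU\in H^{s+2}$. By \eqref{principal}, $y[\phi]\in H^{s+4}_{loc}(\omega)$. So the equivalence fails for this $y_0$.
\end{proof}

\section{Examples}

\begin{example}
Let $M\ge0$ be smooth. If $\supp M=[0,1]$, then $\kappa(t)=\lceil t\rceil$. Singularities never disappear, and the gain at time $t$ is exactly $2\lceil t\rceil+2$ derivatives. If $\supp M=[2,3]$, then $\supp M^{*j}=[2j,3j]$ and $\Sigma_M=[2,3]\cup[4,\infty)$. Singularities vanish immediately, return at $t=2$, vanish after $t=3$, and return for good at $t=4$.
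\end{example}

\begin{example}\label{ex-hole}
We construct the kernel of Theorem \ref{thm-times}(iii). Let $a_1:=2^{-5}$ and $a_{k+1}:=a_k^3$, and let $b_k$ be $a_k^{-1}$ times the indicator function of $[0,a_k]$. The infinite convolution
\[
\rho_k:=b_{k+1}*b_{k+2}*\cdots
\]
is smooth, has integral $1$, and is supported in $[0,2a_{k+1}]$ \cite[Theorem 1.3.5]{Hormander}. Let $\beta_k$ be the derivative of order $k/a_k$ of $\rho_k(\cdot-a_k)$. It is nonzero and supported in $[a_k,2a_k]$. Define
\[
M:=\sum_{k\ge1}2^{-k}\beta_k/\|\beta_k\|_{C^k(\R)}.
\]
Then $M$ is smooth and compactly supported. The terms have disjoint supports, so $0\in\supp M$.

We claim that a product $\Pi=\beta_{k_1}*\cdots*\beta_{k_m}$ whose largest index is $k$ vanishes on
\[
J_k:=\big(\tfrac13-\tfrac{a_k}4,\ \tfrac13+\tfrac{a_k}4\big).
\]
If $m>1/a_k$, then $\Pi$ is supported in $[1,\infty)$. Let $m\le1/a_k$, and write $\rho_{k_r}=b_{k_r+1}*\cdots*b_k*\rho_k$ for each $r$. Up to a translation by an element of $a_k\mathbb Z$, $\Pi$ is then a derivative of order at least $k/a_k$ of the convolution of $\rho_k^{*m}$ with at most $mk\le k/a_k$ factors $b_l$, $l\le k$. Put one derivative on each of these factors. Each $b_l'$ is supported in $\{0,a_l\}\subset a_k\mathbb Z$. Since $2ma_{k+1}\le2a_k^2\le a_k/16$,
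\[
\supp\Pi\subset a_k\mathbb Z+[0,a_k/16].
\]
As $1/a_k$ is a power of $2$, the distance from $1/3$ to $a_k\mathbb Z$ is $a_k/3$. The claim follows.

Now fix $j$, and choose $K$ with $2ja_{K+1}\le a_K/8$. Write $M=M_1+M_2$, where $M_1$ is the sum of the terms with $k\le K$. The intervals $J_k$ are nested, so every $M_1^{*m}$, $m\ge0$, vanishes on $J_K$. For $m\le j$, $M_2^{*m}$ is supported in $[0,a_K/8]$. By the binomial theorem, $M^{*j}$ vanishes at distance less than $a_K/8$ from $1/3$. Hence $\kappa(1/3)=\infty$.

For this kernel $h_l(1/3)=0$ for every $l$. So $\varPhi(1/3)$ is infinitely smoothing, although the singular support of every solution is $\R^+\times\sing y_0$.
\end{example}

\section{Conclusions and further comments}

Neither analyticity nor a remainder is needed to separate the parabolic and the hyperbolic parts of the flow of \eqref{eq}. For kernels of time alone, the interior singularities are governed by the supports of the convolution powers. The following questions are not settled here.
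\begin{itemize}
\item \emph{Degenerate space-dependent kernels.} Theorem \ref{thm-x} does not give the exact gain of regularity when $M(\cdot,x_0)$ vanishes near $t_0$.
\item \emph{Large times.} We do not know how far the growth and variation hypothesis in Theorem \ref{thm-times}(ii) can be relaxed.
\item \emph{Other models.} We have not treated memory in the principal part, or wave equations with memory. Both are proposed in \cite[Section 6]{WZZ}.
\end{itemize}

\section{Appendix}

Since $C_c^\infty(\Omega)\subset\cH^{+\infty}$, each element of $\cH^{-\infty}$ defines a distribution on $\Omega$, on which $A$ acts as $\Delta$. All local statements above refer to this distribution.

\begin{lemma}\label{lem-app}
Let $s\in\R$.
\begin{enumerate}
\item[(i)] Multiplication by $\chi\in C_c^\infty(\Omega)$ is bounded from $\cH^s$ to $H^s(\R^n)$, and from $H^s(\R^n)$ to $\cH^s$.
\item[(ii)] If $u\in\cH^{-\infty}$ and $\omega\subset\Omega$ is open, then $u\in H^s_{loc}(\omega)$ if and only if $Gu\in H^{s+2}_{loc}(\omega)$.
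\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is interior elliptic regularity for $-\Delta Gu=u$. For (i), let $s$ first be a nonnegative even integer. The first map is bounded by the interior estimates. The second is bounded because compactly supported functions satisfy all the boundary conditions. The two maps are adjoint to each other, which gives the negative even integers. Interpolation gives the general case.
\end{proof}

\end{document}
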